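\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\U}{\mathrm U}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\fs}{\mathfrak s}

\title{Invariant instantons on $T^*\CP^2$:\\ a short proof using the Euler field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alonso, Madnick and Windes classified several kinds of $\SU(3)$-invariant instantons on the Calabi manifold $T^*\CP^2$, with gauge groups $\U(1)$ and $\SO(3)$. We give a short proof of both of their main theorems. We expand connections in the three $1$-forms obtained by contracting the K\"ahler forms with the Euler field. The abelian equations then become $h'=0$ and $\rho h'+4h=0$. The same formula handles the non-abelian cases, with the help of Gr\"onwall's inequality and the Hopf map. All the instantons are smooth by construction, so no removable singularity theorem is needed.
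\end{abstract}

\section{Introduction}

Let $X=T^*\CP^2$ carry Calabi's hyperk\"ahler metric $g$ \cite{Cal}, with complex structures $(I_1,I_2,I_3)=(I,J,K)$, K\"ahler forms $\omega_j=g(I_j\cdot,\cdot)$, and the complex orientation. Indices are taken modulo $3$. There are three $\Spin(7)$-structures
\[
\Phi_j=\tfrac12\bigl(\omega_j^2+\omega_{j+1}^2-\omega_{j+2}^2\bigr).
\]
For a $2$-form $F$ with values in any vector bundle, put $I_j^*F=F(I_j\cdot,I_j\cdot)$. Call $F$ \emph{hyperholomorphic} if $I_j^*F=F$ for all $j$. A connection with curvature $F$ is
\begin{itemize}
\item a \emph{$\Phi_j$-instanton} if $*(F\wedge\Phi_j)=-F$;
\item \emph{$I_j$-pHYM} (primitive Hermitian Yang--Mills) if $I_j^*F=F$ and $\langle F,\omega_j\rangle=0$;
\item an \emph{$\Sp(2)$-instanton} if it is $I_j$-pHYM for all $j$. Since $I_j^*\omega_{j+1}=-\omega_{j+1}$, this is equivalent to $F$ being hyperholomorphic.
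\end{itemize}

The group $G=\SU(3)$ acts on $X$. A homomorphism from $\U(2)=\{\operatorname{diag}(B,\det B^{-1})\}\subset G$ to a group $S$ defines a homogeneous $S$-bundle over $\CP^2=G/\U(2)$, which we pull back to $X$. Let $E_k$ ($k\in\mathbb Z$) be the circle bundle obtained from $\det^k$. Let $P_k$ ($k\ge0$) be the $\SO(3)$-bundle induced from $E_k$ by $\U(1)=\SO(2)\subset\SO(3)$. Let $P_\wedge$ be the bundle obtained from $\U(2)\to\PU(2)=\SO(3)$. These are the bundles denoted $\widetilde E_k$ and $\widetilde E_\wedge$ in \cite{AMW}. Throughout, \emph{invariant} means $G$-invariant.

\begin{theorem}[{Alonso--Madnick--Windes \cite[Theorems 1.1 and 1.3]{AMW}}]\label{main}
The following hold modulo gauge transformations.
\begin{enumerate}
\item[(i)] For each $k$ and $j$, the invariant $\Phi_j$-instantons on $E_k$ form a one-parameter family $\{A_{j,t}\}_{t\in\R}$. Any two of the three families meet only at $A_{1,0}=A_{2,0}=A_{3,0}$. This connection is the only $I_j$-pHYM member of the $j$-th family. It is the unique invariant $\Sp(2)$-instanton, and it is not flat if $k\ne0$.
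\item[(ii)] The same is true on $P_k$ for $k\neq0,3$.
\item[(iii)] For each $j$, the only invariant $I_j$-pHYM connection on $P_0$ is the flat product connection.
\item[(iv)] Each of $P_3$ and $P_\wedge$ carries exactly one invariant $\Sp(2)$-instanton. It is reducible on $P_3$ and irreducible on $P_\wedge$.
\end{enumerate}
\end{theorem}

\paragraph{Previous work.}
The proof in \cite{AMW} is the only proof of the whole theorem that I know. It expands the equations in a Maurer--Cartan coframe and solves them off the zero section, separately for each $j$ and each type of bundle. Part (iv) requires a system in seven unknown functions. The proof then computes the curvature norms of the solutions and applies the Tao--Tian removable singularity theorem \cite{TT}. Finally, it identifies the bundles on which the extended connections live.

The abelian solutions were studied independently by Fowdar \cite{Fow}; as noted in \cite{AMW}, that work does not treat extension across the zero section. Chi and Sol\'e-Farr\'e \cite{CS} use dynamical systems to study invariant $\Spin(7)$-instantons for a much larger class of metrics with Aloff--Wallach principal orbits. They report that their results overlap with part of \cite{AMW}.

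\paragraph{What is new.}
The contribution of this paper is the proof, which is simpler in three ways.
\begin{enumerate}
\item One formula, Lemma \ref{formula}, replaces all the coframe computations. It is symmetric in the three complex structures and contains no metric coefficients.
\item Parts (i)--(iii) follow from a single statement, Theorem \ref{general}, valid for any compact gauge group. Uniqueness in (iv) follows from the same formula and the fact that the fibres of the Hopf map are circles.
\item Every instanton is constructed smoothly on its bundle over all of $X$. Curvature norms, the Tao--Tian theorem and the identification of bundle extensions are not needed.
\end{enumerate}
Theorem \ref{general} also classifies the invariant $\Phi_j$-instantons on $P_0$, which \cite{AMW} does not attempt. I claim no priority for this by-product, since it may overlap with \cite{CS}. We bypass, and do not reprove, the intermediate classifications of singular solutions in \cite{AMW}.

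Several ingredients are known. We use the hyperk\"ahler quotient \cite{HKLR}, whose natural connection is hyperholomorphic \cite{GN}. Identity \eqref{dalpha} for $j=1$ is an instance of the Haydys--Hitchin formula \cite{Hay,Hit}; for this metric it appears in \cite[\S2]{Kra}. Lemma \ref{linear} is part of a standard decomposition of $2$-forms; see \cite[\S2]{Fow}. The construction in \S\ref{existence} is of ADHM type \cite{ADHM,KN}. Apart from the quotient construction and textbook facts, we prove everything we use.

\section{The geometry}

\subsection{The quotient and the Euler field}

Write a point of the Euclidean space $\C^3\times\C^3$ as a $3\times2$ matrix $q=(z,y)$, and set
\[
I_1(z,y)=(iz,-iy),\qquad I_2(z,y)=(-iy,-iz),\qquad I_3(z,y)=(y,-z).
\]
Each $I_j$ is right multiplication by a unitary matrix, so it commutes with $G$ and with scalars. The Calabi manifold is the hyperk\"ahler quotient by the scalar circle:
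\[
X=M/\U(1),\qquad M=\{\,|z|^2-|y|^2=1,\ \ y^*z=0\,\}.
\]
Explicitly, put $V=iq$. The vectors
\[
I_1V=(-z,y),\qquad I_2V=(y,z),\qquad I_3V=(iy,-iz)
\]
span the normal space of $M$. The tangent space $T_{[q]}X$ is identified with $\cH_q=\{V,I_1V,I_2V,I_3V\}^\perp$ and inherits $g$ and the $I_j$. The pull-back of $\omega_j$ to $M$ is the restriction of the flat K\"ahler form. The appendix matches these conventions with those of \cite{AMW}.

The equivariant identification with $T^*\CP^2$ sends $[z,y]$ to
\[
zy^*\in\operatorname{Hom}(z^\perp,\C z)=T^*_{[z]}\CP^2 .
\]
Put $r=|q|\geq1$ and $\rho=2|z||y|=\sqrt{r^4-1}$. Then $X^*=\{\rho>0\}$ is the complement of the zero section, and the sets $\{\rho\le R\}$ are compact.

The circle bundle $M\to X$ has the invariant connection $\theta=r^{-2}g(V,\cdot)$. Its curvature is
\begin{equation}\label{dtheta}
d\theta(v,w)=2r^{-2}g(iv,w)\qquad(v,w\in\cH_q).
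\end{equation}
This is hyperholomorphic, because the isometries $I_j$ commute with $i$.

The flat K\"ahler forms have primitives $\gamma_j=\frac12g(I_jq,\cdot)$. On $M$ the functions $c_j=\gamma_j(V)$ are constant: $(c_1,c_2,c_3)=(\frac12,0,0)$. Hence $\alpha_j=\gamma_j-c_j\theta$ descends to a smooth invariant $1$-form on all of $X$, and
\begin{equation}\label{dalpha}
d\alpha_j=\omega_j-c_j\,d\theta .
\end{equation}

Let $Z$ be the orthogonal projection of $\frac12q$ to $\cH_q$, that is, the gradient of $r^2/4$ on $X$. The vector $q$ is orthogonal to $V$, $I_2V$ and $I_3V$, while $g(q,I_1V)=-1$. Therefore
\[
Z=\tfrac12\bigl((1-r^{-2})z,\ (1+r^{-2})y\bigr).
\]
The flow of $Z$ fixes $[z]$, and $Z(zy^*)=zy^*$. So $Z$ is the Euler field of the vector bundle $T^*\CP^2$. We have
\begin{equation}\label{euler}
\alpha_j=g(I_jZ,\cdot),\qquad Z\rho=\rho,\qquad |Z|=\frac{\rho}{2r}.
\end{equation}

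\begin{lemma}[Radial gauge]\label{gauge}
Let $A$ and $A_0$ be invariant connections on an equivariant principal bundle over $X$. After a smooth invariant gauge transformation of $A$, the difference $a=A-A_0$ satisfies $a(Z)=0$.
\end{lemma}

\begin{proof}
Let $\Pi^A_x$ be parallel transport along the ray $s\mapsto sx$, $0\le s\le1$. Then $x\mapsto\Pi^A_x(\Pi^{A_0}_x)^{-1}$ is a smooth invariant gauge transformation over $X$. The pull-back of $A$ by it has the same horizontal lifts of rays as $A_0$.
\end{proof}

\subsection{Six components of a $2$-form}

The level sets of $\rho$ are the $G$-orbits. Let $x=[z,y]\in X^*$, and let $e\in\C^3$ be a unit vector orthogonal to $z$ and $y$. The stabiliser of $x$ is the circle $\{\tau_u:u\in\U(1)\}$, where $\tau_u$ multiplies $z$ and $y$ by $u$, and $e$ by $u^{-2}$. It acts by $u$ on the fibre $M_x$, and hence by $u^{-1}\tau_u$ on $T_xX=\cH_q$. So there is an orthogonal splitting into quaternionic lines
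\begin{equation}\label{split}
T_xX=Q\oplus N,\qquad N=\C e\times\C e,\qquad \tau_u \text{ acts by $1$ on $Q$ and by $u^{-3}$ on $N$}.
\end{equation}
With $n=Z/|Z|$, the vectors $n,I_1n,I_2n,I_3n$ form an orthonormal basis of $Q$.

Write $\omega_l=\omega_l^Q+\omega_l^N$ according to \eqref{split}. Each summand has squared norm $2$. For a $2$-form $F$ on $X^*$, define
\[
Q_l(F)=\langle F,\omega_l^Q\rangle=F(n,I_ln)+F(I_{l+1}n,I_{l+2}n),\qquad N_l(F)=\langle F,\omega_l^N\rangle .
\]

\begin{lemma}\label{linear}
Let $\cR_jF=*(F\wedge\Phi_j)$.
\begin{enumerate}
\item[(a)] If $F$ is hyperholomorphic, then $Q_l(F)=N_l(F)=0$ for all $l$.
\item[(b)] If $I_j^*F=F$ and $\langle F,\omega_j\rangle=0$, then $F$ is orthogonal to every $\omega_l$, and $\cR_jF=-F$. Also $\cR_j\omega_{j+2}=-\omega_{j+2}$.
\item[(c)] If $\cR_jF=-F$, then $Q_l(F)=-N_l(F)$ for $l=j,j+1$, and $Q_{j+2}(F)=N_{j+2}(F)$.
\end{enumerate}
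\end{lemma}

\begin{proof}
The $I_l^*$ are commuting orthogonal involutions with $I_1^*I_2^*=I_3^*$. The forms $\omega_l^Q$ and $\omega_l^N$ are fixed by $I_l^*$ and negated by the other two involutions. This gives (a) and the orthogonality in (b).

In complex dimension four, the map $F\mapsto *(F\wedge\frac12\omega_l^2)$ acts by $3$ on $\omega_l$, by $-1$ on primitive $(1,1)$-forms, and by $1$ on forms of type $(2,0)+(0,2)$ \cite[Proposition 1.2.31]{Huy}. Thus it sends $F$ to $\langle F,\omega_l\rangle\omega_l-I_l^*F$. By symmetry take $j=1$. Then
\[
\cR_1F=\langle F,\omega_1\rangle\omega_1+\langle F,\omega_2\rangle\omega_2-\langle F,\omega_3\rangle\omega_3-I_1^*F-I_2^*F+I_3^*F .
\]
This gives the rest of (b), since $I_1^*F=F$ implies $I_2^*F=I_3^*F$. It also shows that $\cR_1$ is symmetric and acts by $3$ on $\omega_1$, $\omega_2$ and $\omega_3^Q-\omega_3^N$. These three forms are therefore orthogonal to the $(-1)$-eigenspace, which is (c).
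\end{proof}

The next lemma is the computation on which the classification rests. A prime denotes $d/d\rho$.

\begin{lemma}\label{formula}
Let $a$ be an invariant $1$-form on $X^*$ with $a(Z)=0$, taking values in a Euclidean space on which $G$ acts trivially. Then $a=\sum_l h_l(\rho)\,\alpha_l$ for smooth functions $h_l$, and
\begin{equation}\label{key}
Q_l(da)=\rho h_l'+2h_l,\qquad N_l(da)=2h_l .
\end{equation}
If $a$ is bounded near the zero section, then each $\rho h_l$ is bounded on every interval $(0,R]$.
\end{lemma}

\begin{proof}
By invariance and \eqref{split}, $a$ vanishes on $N$. It also vanishes on $n$. So it is a combination of the forms $\alpha_l=|Z|(I_ln)^\flat$, with invariant coefficients. The gradient of $\rho$ is parallel to $Z$ and $Z\rho=\rho$, so $d\rho=\rho\, n^\flat/|Z|$. By \eqref{dalpha},
\[
da=\sum_l\Bigl(\rho h_l'\;n^\flat\wedge(I_ln)^\flat+h_l\,\omega_l-c_lh_l\,d\theta\Bigr).
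\]
By Lemma \ref{linear}(a), the $d\theta$ terms do not contribute to any $Q_l$ or $N_l$. This gives \eqref{key}. The last claim follows from $\rho|h_l|=2r\,|a(I_ln)|$.
\end{proof}

\section{Proof of (i), (ii) and (iii)}

\begin{theorem}\label{general}
Let $S$ be a compact Lie group with Lie algebra $\fs$, and let $\lambda\colon\U(1)\to S$ be a homomorphism. Write $\lambda(e^{is})=\exp(s\xi)$ and $\fs_0=\ker\operatorname{ad}\xi$. Suppose that $\pm3i$ are not eigenvalues of $\operatorname{ad}\xi$. Up to invariant gauge transformations, the invariant $\Phi_j$-instantons on $M\times_\lambda S$ are exactly the connections
\[
\theta\otimes\xi+\alpha_{j+2}\otimes T,\qquad T\in\fs_0 .
\]
Such a connection is $I_j$-pHYM if and only if $T=0$, in which case it is an $\Sp(2)$-instanton.
\end{theorem}

\begin{proof}
The displayed connection is smooth and invariant. By \eqref{dalpha}, its curvature is
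\[
d\theta\otimes(\xi-c_{j+2}T)+\omega_{j+2}\otimes T .
\]
So it is a $\Phi_j$-instanton by Lemma \ref{linear}(b). If $T=0$, the curvature is hyperholomorphic. Its pairing with $\omega_{j+2}$ is $4T$, so by Lemma \ref{linear}(b) the connection is not $I_j$-pHYM when $T\ne0$.

Conversely, let $A=\theta\otimes\xi+a$ be an invariant $\Phi_j$-instanton. By Lemma \ref{gauge} we may assume $a(Z)=0$. The stabiliser of a point of $X^*$ acts on the fibre of the adjoint bundle by $\operatorname{Ad}\lambda(u)$. By \eqref{split} and the hypothesis on $\xi$, the form $a$ maps $Q$ into $\fs_0$ and vanishes on $N$. Thus $a$ takes values in the subbundle $X\times\fs_0$. On this subbundle $G$ acts only on the first factor, and $\theta\otimes\xi$ induces the product connection.

Lemma \ref{formula} now gives $a=\sum h_l\alpha_l$ on $X^*$. The curvature $F=d\theta\otimes\xi+da+\frac12[a\wedge a]$ satisfies
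\[
Q_l(F)=\rho h_l'+2h_l+|Z|^2[h_{l+1},h_{l+2}],\qquad N_l(F)=2h_l .
\]
These expressions are cyclically symmetric, so we may take $j=1$. Lemma \ref{linear}(c) gives
\begin{equation}\label{ode}
\begin{aligned}
\rho h_1'+4h_1&=-|Z|^2[h_2,h_3],\\
\rho h_2'+4h_2&=-|Z|^2[h_3,h_1],\\
\rho h_3'&=-|Z|^2[h_1,h_2].
\end{aligned}
\end{equation}

Put $w=\rho^4(h_1,h_2)$ and fix $R>0$. Since $a$ is smooth on $X$, each $\rho h_l$ is bounded on $(0,R]$. In particular, $w\to0$ as $\rho\to0$. Since $|Z|\le\rho/2$, the function $\rho^{-1}|Z|^2h_3$ is also bounded on $(0,R]$. The first two equations of \eqref{ode} therefore give $|w'|\le C|w|$ there, for some constant $C$. (If $\fs_0$ is abelian, they simply say $w'=0$.) By Gr\"onwall's inequality,
\[
|w(R)|\le e^{CR}|w(\varepsilon)|\longrightarrow0\qquad\text{as }\varepsilon\to0 .
\]
As $R$ was arbitrary, $h_1=h_2=0$. The third equation now says that $h_3$ is a constant $T\in\fs_0$. So $a=\alpha_3\otimes T$ on $X^*$, and by continuity on $X$.
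\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)--(iii)]
The map $(z,y)\mapsto z/|z|$ identifies $M$ with the pull-back of the Hopf bundle $S^5\to\CP^2$, whose isotropy character is $\det^{-1}$. Hence $E_k$ and $P_k$ are the bundles $M\times_\lambda S$ with $\xi=-kT_0$, where $T_0$ is the standard generator of $\U(1)$ or of $\SO(2)\subset\SO(3)$. For $S=\U(1)$ we have $\operatorname{ad}\xi=0$. For $S=\SO(3)$ the eigenvalues of $\operatorname{ad}\xi$ are $0$ and $\pm ki$. So Theorem \ref{general} applies to every $E_k$, and to $P_k$ for $k\neq3$.

An $I_j$-pHYM connection is a $\Phi_j$-instanton by Lemma \ref{linear}(b). So on these bundles the only invariant $I_j$-pHYM connection is the $\Sp(2)$-instanton $\theta\otimes\xi$. For $P_0$ this proves (iii).

In cases (i) and (ii) we have $\fs_0=\R T_0$, so the invariant $\Phi_j$-instantons are
\[
A_{j,t}=(-k\theta+t\alpha_{j+2})\otimes T_0,\qquad t\in\R .
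\]
Their curvatures are $f_{j,t}\otimes T_0$, where $f_{j,t}=-k\,d\theta+t\,d\alpha_{j+2}$. At a point of $X^*$, the form $d\theta$ is non-zero on $N$ by \eqref{dtheta}, and it is orthogonal to the $\omega_l$. Hence $d\theta,d\alpha_1,d\alpha_2,d\alpha_3$ are linearly independent there. In particular, $A_{j,0}$ is not flat for $k\ne0$.

Suppose that $A_{j,t}$ and $A_{l,s}$ are gauge equivalent. Then $f_{j,t}=\pm f_{l,s}$ at that point. The sign is $+$ in (i) because the group is abelian, and in (ii) because $k\neq0$. So either $(j,t)=(l,s)$ or $t=s=0$. Thus each family is parametrised injectively by $t$, and different families meet only at $t=0$.
\end{proof}

\section{Proof of (iv)}

\subsection{Existence}\label{existence}

We realise each of $P_3$ and $P_\wedge$ as the $\PU(2)$-bundle of an equivariant Hermitian bundle $W$ of rank two. In each case $W$ has an invariant unitary connection $\nabla$ with hyperholomorphic curvature, and $\nabla$ induces the required $\Sp(2)$-instanton.

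Let $\cL=M\times_{\U(1)}\C$ be the line bundle associated with the standard character, with the connection induced by $\theta$. The element $\tau_u$ acts on $\cL_x$ by $u$.

\paragraph{The bundle $P_3$.}
Take $W=\cL\oplus\cL^{-2}$ with the direct sum connection. The homomorphism $u\mapsto[\operatorname{diag}(u,u^{-2})]\in\PU(2)=\SO(3)$ is conjugate to $u\mapsto u^{-3}\in\SO(2)$. So the $\PU(2)$-bundle of $W$ is $P_3$, and the induced instanton is reducible.

\paragraph{The bundle $P_\wedge$.}
Regard $z$ and $y$ as the bundle maps $\cL\to\C^3$ given by $[q,s]\mapsto sz$ and $[q,s]\mapsto sy$. Their covariant derivatives are the restrictions of $dz$ and $dy$ to $\cH_q$. Define
\[
D=\begin{pmatrix}z&y\\0&1\end{pmatrix}\colon\ \cL\oplus\cL\longrightarrow\C^3\oplus\cL .
\]
The equations of $M$ say exactly that $D^*D=|z|^2\,\mathrm{Id}$, and $|z|\ge1$ on $M$. Hence
\[
W=\ker D^*=\{(v,s):z^*v=0,\ s=-y^*v\}
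\]
is a smooth equivariant bundle of rank two on $X$, with orthogonal projection $\pi=1-|z|^{-2}DD^*$. The map $(v,s)\mapsto v$ is an equivariant isomorphism $W\to z^\perp$, and its unitary polar factor is an equivariant isometry. The isotropy group $\U(2)$ acts on $z^\perp$ by its standard representation. So the $\PU(2)$-bundle of $W$ is $P_\wedge$.

Let $\widehat\nabla$ denote the connections induced by $\theta$ and the product connection on $\C^3$. The curvature $\widehat F$ of $\C^3\oplus\cL$ is hyperholomorphic. Give $W$ the connection $\nabla=\pi\widehat\nabla$. By the Gauss equation and $\pi D=0$, its curvature is
\begin{equation}\label{gauss}
F=\pi\bigl(\widehat F+\widehat\nabla\pi\wedge\widehat\nabla\pi\bigr)\pi
=\pi\bigl(\widehat F+|z|^{-2}\,\widehat\nabla D\wedge\widehat\nabla D^*\bigr)\pi .
\end{equation}
On two tangent vectors $v,w\in\cH_q$, viewed as $3\times2$ matrices, the form $\widehat\nabla D\wedge\widehat\nabla D^*$ takes the value $(vw^*-wv^*)\oplus0$. This is unchanged when $v$ and $w$ are multiplied on the right by the same unitary matrix. So $F$ is hyperholomorphic.

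On the zero section we have $W=z^\perp\oplus0$ and $\cH_q=z^\perp\times z^\perp$. There \eqref{gauss} reads $F(v,w)=vw^*-wv^*$, and these values span $\mathfrak u(W)$. So the induced connection on $P_\wedge$ has holonomy $\SO(3)$ and is irreducible.

\subsection{Uniqueness}

In both cases $W$ splits orthogonally over $X^*$ as $W_1\oplus W_2$, where $\tau_u$ acts by $u$ on $W_1$ and by $u^{-2}$ on $W_2$. Write
\[
\nabla=\begin{pmatrix}\nabla_1&-\beta^*\\ \beta&\nabla_2\end{pmatrix},
\qquad\text{so that}\qquad
F_{11}=F_{\nabla_1}-\beta^*\wedge\beta,\quad F_{21}=d_{12}\beta .
\]
Here $d_{12}$ is the exterior covariant derivative on $\operatorname{Hom}(W_1,W_2)$ defined by $\nabla_1$ and $\nabla_2$.

For $P_3$ we have $\beta=0$. For $P_\wedge$, the lines $W_1$ and $W_2$ are spanned by the unit vectors $\frac2\rho(y,-|y|^2)$ and $(e,0)$. In these frames
\begin{equation}\label{beta}
\beta=\tfrac2\rho\,e^*dy .
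\end{equation}
On $N$ the form $e^*dy$ is the coordinate $(s_1e,s_2e)\mapsto s_2$. So in this case $\beta$ vanishes nowhere on $X^*$, and $|\beta|\to\infty$ as $\rho\to0$.

Now take any invariant $\Sp(2)$-instanton on the $\PU(2)$-bundle of $W$. It is induced by $\widetilde\nabla=\nabla+a$ for a smooth invariant form $a\in\Omega^1(X;\mathfrak{su}(W))$. The curvature $\widetilde F$ of $\widetilde\nabla$ has the same trace as $F$, so it is hyperholomorphic. By Lemma \ref{gauge} we may assume $a(Z)=0$. We show that $a=0$.

On $X^*$ write
\[
a=\begin{pmatrix}ia_0&-(\widetilde\beta-\beta)^*\\ \widetilde\beta-\beta&-ia_0\end{pmatrix}.
\]
Here $a_0$ is a real invariant $1$-form with $a_0(Z)=0$. Both $a_0$ and $\widetilde\beta-\beta$ are bounded near the zero section. The element $\tau_u$ acts on $\operatorname{Hom}(W_1,W_2)$ by $u^{-3}$. By invariance and \eqref{split}, $\beta$ and $\widetilde\beta$ vanish on $Q$ and are complex linear on $N=\C e\times\C e$. Steps 1 and 2 apply Lemma \ref{linear}(a) to the hyperholomorphic form
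\begin{equation}\label{diagonal}
\widetilde F_{11}-F_{11}=i\,da_0-\widetilde\beta^*\wedge\widetilde\beta+\beta^*\wedge\beta .
\end{equation}

\paragraph{Step 1: $a_0=0$.}
Write $a_0=\sum h_l\alpha_l$ and apply $Q_l$ to \eqref{diagonal}. The quadratic terms vanish on $Q$, so \eqref{key} gives $\rho h_l'+2h_l=0$. Thus $\rho^2h_l$ is constant. Since $\rho h_l$ is bounded as $\rho\to0$, the constant is zero.

\paragraph{Step 2: $\widetilde\beta$ and $\beta$ agree up to a phase at each point.}
Applying $N_l$ to \eqref{diagonal} now gives $N_l(\widetilde\beta^*\wedge\widetilde\beta)=N_l(\beta^*\wedge\beta)$ for all $l$. At a given point, choose a unit vector in $\operatorname{Hom}(W_1,W_2)$. Then $\beta=b^\flat+i(ib)^\flat$ for a unique $b=(s_1e,s_2e)\in N$, and $\beta^*\wedge\beta=2i\,b^\flat\wedge(ib)^\flat$. Hence $N_l(\beta^*\wedge\beta)=2i\,g(I_lb,ib)$, where
\[
\bigl(g(I_lb,ib)\bigr)_{l=1,2,3}=\bigl(|s_1|^2-|s_2|^2,\ -2\operatorname{Re}(s_1\bar s_2),\ -2\operatorname{Im}(s_1\bar s_2)\bigr).
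\]
This is the Hopf map $\C^2\to\R^3$, whose fibres are the orbits of the scalar circle. The same computation applies to $\widetilde\beta$, which proves the claim. For $P_3$ it gives $\widetilde\beta=0$, and so $a=0$.

\paragraph{Step 3: for $P_\wedge$, the phase is $1$.}
Since $\beta$ vanishes nowhere, $\widetilde\beta=\varphi\beta$ for a smooth invariant function $\varphi=\varphi(\rho)$. By Step 1 the two connections have the same diagonal part. Therefore
\[
d\varphi\wedge\beta=\widetilde F_{21}-\varphi F_{21}
\]
is hyperholomorphic. Both $d\varphi$ and $\beta$ vanish on $I_1Z$, so for every $v\in N$,
\[
\rho\varphi'\,\beta(v)=(d\varphi\wedge\beta)(Z,v)=(d\varphi\wedge\beta)(I_1Z,I_1v)=0 .
\]
Hence $\varphi$ is constant. Near the zero section, $(\varphi-1)\beta=\widetilde\beta-\beta$ is bounded, while $\beta$ is unbounded by \eqref{beta}. So $\varphi=1$ and $a=0$. This completes the proof of Theorem \ref{main}.\qed

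\appendix
\section{Comparison of conventions}

This appendix only checks that the quotient carries the hyperk\"ahler structure written down in \cite[\S3]{AMW}; compare \cite[\S2]{Kra}. Parametrise $M$ over $X^*$ by $z=|z|\,\Gamma e_3$ and $y=|y|\,\Gamma e_1$, where $\Gamma\in\SU(3)$, $|z|^2=\frac12(r^2+1)$ and $|y|^2=\frac12(r^2-1)$. As in \cite{AMW}, write
\[
\Gamma^{-1}d\Gamma=\begin{pmatrix}i(\zeta+\kappa)&\sigma&\nu\\-\bar\sigma&-2i\zeta&\mu\\-\bar\nu&-\bar\mu&i(\zeta-\kappa)\end{pmatrix},\qquad \nu=\nu_1+i\nu_2 .
\]
Then $\operatorname{Im}z^*dz=|z|^2(\zeta-\kappa)$, $\operatorname{Im}y^*dy=|y|^2(\zeta+\kappa)$, $y^*dz=\frac12\rho\nu$ and $z^*dy=-\frac12\rho\bar\nu$. It follows that
\[
\theta=\zeta-r^{-2}\kappa,\qquad \gamma_1=\tfrac12(\zeta-r^2\kappa),\qquad \gamma_2=-\tfrac12\rho\,\nu_2,\qquad \gamma_3=\tfrac12\rho\,\nu_1 .
\]
The quotient metric is
\[
|dq|^2-r^2\theta^2=\frac{r^4\,dr^2}{r^4-1}+\frac{r^2-1}2|\sigma|^2+\frac{r^2+1}2|\mu|^2+r^2|\nu|^2+\frac{r^4-1}{r^2}\kappa^2 ,
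\]
which is the metric of \cite{AMW}. By the Maurer--Cartan equation, $d\gamma_1,d\gamma_2,d\gamma_3$ are their forms $\omega_I,\omega_J,\omega_K$. Our connections $A_{1,t}$, $A_{2,t}$, $A_{3,t}$ are their $A_{I,t/2}$, $A_{J,t/2}$, $A_{K,-t/2}$.

\end{document}
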